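\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vare}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{On the steady Navier-Stokes equations with the velocity gradient in $L^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three dimensional steady Navier-Stokes flows under the single
assumption $\nabla v\in L^3$. This class has the scaling of bounded solutions,
and for general vector fields it gives neither boundedness nor a limit at
infinity. We prove that solutions nevertheless satisfy the endpoint inequality
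$\osc v\le C\|\nabla v\|_{L^3}$, with $C$ independent of the viscosity. In an
exterior domain they converge uniformly at infinity, and if the limit is not
zero, their Dirichlet integral is finite. Consequently a solution on $\R^3$ with
$\nabla v\in L^3$ is either constant or tends to zero at infinity.

\noindent{\bf keywords:} steady Navier-Stokes equations, Liouville type theorem,
head pressure, streamwise vorticity
\end{abstract}

\section{Main theorems}

We consider smooth solutions of
\begin{equation}\label{ns}
\left\{\begin{aligned}
&(v\cdot\nabla)v=-\nabla p+\nu\Delta v,\\
&\dv v=0
\end{aligned}\right.
\end{equation}
in a domain of $\R^3$, where $\nu>0$. We write $\om=\curl v$ for the vorticity
and $Q=p+\frac12|v|^2$ for the head pressure.

It is not known whether every bounded solution on $\R^3$ is constant. This is
the steady case of the Liouville problem of Koch, Nadirashvili, Seregin and
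\v Sver\'ak \cite{knss}. Most of the theory concerns the much smaller class of
Leray \cite{ler},
\begin{equation}\label{dir}
\int|\nabla v|^2\,dx<\infty .
\end{equation}
Two things are known in this class without further assumptions: $v$ has a limit
$v_\infty$ at infinity, and a solution on $\R^3$ with $v_\infty\ne0$ is constant
(see \cite[Chapter X]{gal}). For $v_\infty=0$ the known results need an extra
hypothesis, such as $v\in L^{9/2}$ (Galdi \cite{gal}), $\Delta v\in L^{6/5}$
(Chae \cite{cha}), or $\om\in L^{15/8}$ (Zhang \cite{zha}, after Wu \cite{wu}).

We extend both unconditional statements from \eqref{dir} to the class
\begin{equation}\label{cub}
\int|\nabla v|^3\,dx<\infty .
\end{equation}
Condition \eqref{dir} scales like $v\in L^6$, whereas \eqref{cub} scales like
$v\in L^\infty$. It imposes no rate of decay. Indeed, let $e=(1,0,0)$. The
divergence free field $\curl(g\,e\times x)$ satisfies \eqref{cub} on $\R^3$ both
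for $g=\log\log(3+|x|^2)$ and for $g=\sin\log\log(3+|x|^2)$. The first field is
unbounded, and the second is bounded and has no limit.

\subsection{The case of a ball}

The embedding of $W^{1,3}$ into $L^\infty$ fails in three dimensions. Our first
result is that it holds for solutions, at every Reynolds number.

\begin{theorem}\label{t1}
There is an absolute constant $C$ such that every smooth solution of \eqref{ns}
in a ball $B_{2r}$, with any $\nu>0$, satisfies
\begin{equation}\label{sob}
\sup_{x,y\in B_r}|v(x)-v(y)|\le C\|\nabla v\|_{L^3(B_{2r})}.
\end{equation}
\end{theorem}

\noindent{\em Remark 1.1 } Elliptic regularity gives \eqref{sob} with a constant
depending on $r\|v\|_{L^\infty}/\nu$. The uniformity in this number is what
allows us to use \eqref{sob} on arbitrarily large balls.

\subsection{The case of an exterior domain}

\begin{theorem}\label{t2}
Let $v$ be a smooth solution of \eqref{ns} in $\{|x|\ge R_0\}$ satisfying
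\eqref{cub} there. Then $v(x)$ converges uniformly to a vector
$v_\infty\in\R^3$ as $|x|\to\infty$. If $v_\infty\neq0$, then
\[
\int_{|x|>R_0}|\nabla v|^2\,dx<\infty .
\]
\end{theorem}

\noindent{\em Remark 1.2 } By the theorem of Babenko \cite{bab} (see also
\cite[Chapter X]{gal}), a solution with \eqref{dir} and $v_\infty\ne0$ satisfies
$v-v_\infty=O(|x|^{-1})$, and so is physically reasonable in the sense of Finn
\cite{fin}. By Theorem \ref{t2} the same is true under \eqref{cub}. The known
proofs regard \eqref{ns} as a perturbation of the Oseen system. Starting from
$\nabla v\in L^q$, that method stops at $q=2$. Exponents $q>2$ have been studied
for axisymmetric flows (see \cite{ktw} and the references there), but we know of
no published result of this kind without symmetry.
\medskip

\noindent{\em Remark 1.3 } In the plane it is \eqref{dir} that scales like
$L^\infty$. The existence of $v_\infty$ in that case was proved by Korobkov,
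Pileckas and Russo \cite{kpr}, completing work of Gilbarg and Weinberger
\cite{gw} and Amick \cite{ami}. The first assertion of Theorem \ref{t2} is the
three dimensional counterpart of their theorem. Likewise, Proposition
\ref{drift} below is a counterpart of the estimate for circular means of
Guillod, Korobkov and Ren \cite{gkr}. The planar proofs use level curves and the
maximum principle for the vorticity, which are not available here.

\subsection{The case of the whole space}

\begin{theorem}\label{t3}
Let $v$ be a smooth solution of \eqref{ns} on $\R^3$ with
$\nabla v\in L^3(\R^3)$. Then either $v$ is constant, or
\[
\lim_{|x|\to\infty}v(x)=0\qquad\mbox{and}\qquad
\|v\|_{L^\infty}\le C\|\nabla v\|_{L^3},
\]
where $C$ is the constant of Theorem \ref{t1}.
\end{theorem}

\noindent{\em Remark 1.4 } All derivatives of a bounded solution on $\R^3$ are
bounded. By the Calder\'on-Zygmund and Sobolev inequalities, the theorem
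therefore applies to every bounded solution with $\om\in L^q$ for some
$0<q\le3$, or with $\Delta v\in L^q$ for some $0<q\le\frac32$.
\medskip

\noindent{\em Remark 1.5 } We do not exclude nonconstant solutions tending to
zero. That question contains Leray's problem in the class \eqref{dir}, and it
remains open. Theorem \ref{t3} shows that it is the only case left in the class
\eqref{cub}.
\medskip

\noindent{\em Remark 1.6 } Where $v$ is close to a nonzero constant, the
direction of the stream serves as a time variable, and we have two scalars free
of vortex stretching. One is $Q$, which is also the main tool in
\cite{gw,ami,cha}. The other is the streamwise vorticity
$\lambda=v\cdot\om/|v|^2$. For inviscid flows the equation for $\lambda$ is
Hawthorne's formula in the theory of secondary flow \cite{haw}. Its source is a
triple product of $v$, $\nabla Q$ and $\nabla p$. Under \eqref{cub} this source
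is integrable along the stream with values in the Lorentz space
$L^{2,1}(\R^2)$, and planar vorticity in $L^{2,1}$ induces a bounded velocity.

\section{Proof of the Main Theorems}

Replacing $(v,p)$ by $(v/\nu,p/\nu^2)$, we assume $\nu=1$. We write
$x=(x_1,x')$ and $\|f\|_a=\|f\|_{L^a}$. The norm of $L^aL^b$ is the $L^a$ norm in
$x_1$ of the $L^b(\R^2)$ norm in $x'$. Put
\[
L=-\Delta+v\cdot\nabla,\qquad J=\curl\om,\qquad \ell=v\times\om .
\]
We recall the standard identities
\begin{equation}\label{ids}
\begin{gathered}
Lv=-\nabla p,\qquad L\om=(\om\cdot\nabla)v,\qquad LQ=-|\om|^2,\\
\ell=\nabla Q+J,\qquad \nabla p=-J-(v\cdot\nabla)v,\qquad
\Delta p=-\partial_iv_j\,\partial_jv_i .
\end{gathered}
\end{equation}
If $v$ is a solution in $B_2$ with $\|v\|_{L^6(B_2)}\le M$, then for $k\ge1$
\begin{equation}\label{reg}
\sup_{B_1}|\nabla^kv|\le C_{M,k}\|\nabla v\|_{L^3(B_2)},\qquad
\sup_{B_1}|\om|\le C_M\|\om\|_{L^6(B_2)} .
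\end{equation}
Indeed, interior regularity \cite{gal} bounds all derivatives of $v$ on
$B_{3/2}$ in terms of $M$. Then \eqref{reg} is the interior estimate for the
linear systems solved by $v$ minus its mean and by $\om$.

The next three lemmas concern a region in which
\begin{equation}\label{near}
|v-e|\le\tfrac18 .
\end{equation}
There we set
\[
\lambda=\frac{v\cdot\om}{|v|^2},\qquad n=\frac v{|v|},\qquad
U=\frac{2\,v\times\nabla p}{|v|^4},
\]
and we note that
\begin{equation}\label{dec}
\om=\lambda v+|v|^{-2}\,\ell\times v .
\end{equation}

\begin{lemma}\label{alg}
Under \eqref{near} we have $|\dv U|\le C|\nabla v||\nabla p|$ and
\begin{gather}
L\lambda=-U\cdot\nabla Q+E,\qquad
|E|\le C\big(|\nabla v||\nabla\om|+|\nabla v|^2|\om|\big),\label{lam}\\
|\dv n|+|\curl n|\le C\big(|\lambda|+|J|+|\nabla p|\big),\qquad
|\Delta p|\le C|\nabla v||\nabla n| .\label{dirn}
\end{gather}
\end{lemma}

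\noindent{\bf Proof } The first bound follows from
$\dv U=2\curl(|v|^{-4}v)\cdot\nabla p$. The derivative of $v\mapsto v/|v|^2$ is
$|v|^{-2}(I-2n\otimes n)$. Hence, up to terms bounded like $E$, the product rule
and \eqref{ids} give
\begin{align*}
|v|^2L\lambda&=\om\cdot\nabla\tfrac12|v|^2-\om\cdot\nabla p
+2\lambda v\cdot\nabla p
=\om\cdot\nabla Q-2(\om-\lambda v)\cdot\nabla p\\
&=-\om\cdot J-2|v|^{-2}\big((\nabla Q+J)\times v\big)\cdot\nabla p .
\end{align*}
Both $\om\cdot J$ and
$(J\times v)\cdot\nabla p=-(J\times v)\cdot(v\cdot\nabla)v$ are bounded like
$E$. This proves \eqref{lam}.

Let $q=|v|$. From $q\nabla q=\ell-J-\nabla p$ and \eqref{dec} we find
\[
\dv n=-\frac{n\cdot\nabla q}q=\frac{n\cdot(J+\nabla p)}{q^2},\qquad
\curl n=\lambda n+\frac{(J+\nabla p)\times n}{q^2}.
\]
Also $-\Delta p=q^2(\dv n)^2+2q\nabla q\cdot(n\cdot\nabla)n
+q^2\partial_in_j\partial_jn_i$ and $|\nabla n|\le C|\nabla v|$. This proves
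\eqref{dirn}. $\square$
\medskip

To use $x_1$ as a time variable we introduce
$\zeta_z(x_1)=\min\{1,\exp\frac{z-x_1}2\}$. Since $v_1\ge\frac12$,
\begin{equation}\label{wt}
-\zeta_z''-v_1\zeta_z'\ge\tfrac12\,\delta_{\{x_1=z\}} .
\end{equation}
Ladyzhenskaya's inequality on the planes $\{x_1=z\}$ gives
\begin{equation}\label{lad}
\|g\|_4^2\le C\big(\|g\|_{L^\infty L^2}^2+\|\nabla g\|_2^2\big),
\end{equation}
on $\R^3$ and on each half-space $\{x_1<z\}$.

\begin{lemma}\label{green}
Let \eqref{near} hold in a bounded domain $\Omega$. For $f\in L^\infty(\Omega)$
let $Tf\in H^1_0(\Omega)$ be the solution of $Lw=f$, extended by zero. Then for
$1<a<\infty$, with constants independent of $\Omega$ and $v$,
\begin{align}
\|Tf\|_{L^\infty L^a}+\|Tf\|_{2a}
&\le C_a\min\big\{\|f\|_{L^1L^a},\ \|f\|_{2a/(a+1)}\big\},\label{g1}\\
\|Tf\|_\infty&\le C\|f\|_{3/2}^{1/2}\|f\|_3^{1/2}.\label{g2}
\end{align}
\end{lemma}

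\noindent{\bf Proof } Since $\dv v=0$, the solution $w=Tf$ exists, is unique and
is bounded. We test the equation with $|w|^{a-2}w$ and with $\zeta_z|w|^{a-2}w$,
regularizing the power near $w=0$ if $a<2$. By \eqref{wt} and \eqref{lad},
\[
\|w\|_{L^\infty L^a}^a+\|w\|_{2a}^a\le C_a\int|f||w|^{a-1}dx,
\]
and H\"older's inequality gives \eqref{g1}.

Let $\mu(t)=|\{|w|>t\}|$. The same computation for $(|w|-t)_+$ with $a=2$ gives
$\|(|w|-t)_+\|_4\le C\|f\|_3\,\mu(t)^{5/12}$. Thus
\[
\mu(s)\le C\|f\|_3^4\,(s-t)^{-4}\mu(t)^{5/3}\qquad(s>t>0).
\]
Stampacchia's iteration, and then \eqref{g1} with $a=3$, yield
\[
\|w\|_\infty\le t+C\|f\|_3\,\mu(t)^{1/6}\le t+Ct^{-1}\|f\|_3\|f\|_{3/2}.
\]
Minimizing in $t$ we obtain \eqref{g2}. $\square$
\medskip

The next lemma says that a solution of $Lw=f$ is determined by its upstream
values, up to an exponentially small error. Let
\[
\Phi(x)=\exp\frac{x_1+2\sqrt{256+|x'|^2}}{20}.
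\]

\begin{lemma}\label{cone}
Let \eqref{near} hold in the cone $\Omega=\{-h<x_1-y_1<-|x'-y'|\}$ with vertex
$y$. Let $w$ be smooth on $\overline\Omega$, with $|\nabla w|\le M$ and
$\|T(Lw)\|_\infty\le\eta$. Suppose that $|w-c|\le\eta$ on the base
$\{x_1=y_1-h\}\cap\overline\Omega$ for a constant $c$. Then
\[
|w(x)-c|\le2\eta+C(M+\eta)\,\Phi(x-y)\qquad\mbox{on }\overline\Omega .
\]
\end{lemma}

\noindent{\bf Proof } Take $y=0$ and put $d=|w(0)-c|$. We have
\[
20\,L\Phi\ge\big(v_1-2|v'|-\tfrac14-\tfrac14\big)\Phi\ge0 .
\]
On the lateral surface $\Phi\ge\exp(|x'|/20)$, so that
$|w-c|\le d+M|x|\le(d+CM)\Phi$ there. The maximum principle, applied to
$w-c-T(Lw)$, gives $|w-c|\le2\eta+(d+CM)\Phi$ in $\Omega$. If $h\ge64$, we
evaluate this at $-64e$, where $\Phi<\frac12$, and get
$d\le64M+2\eta+\frac12(d+CM)$. If $h<64$, then $d\le\eta+64M$. In both cases
$d\le C(M+\eta)$. $\square$
\medskip

Let $\bar f(t)$ denote the mean of $f$ over $\{t<|x|<2t\}$. The point of the
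following proposition is that its constant does not depend on $r/\rho$.

\begin{proposition}\label{drift}
There are absolute constants $\delta_0,C>0$ with the following property. Let
$\rho\le r$, and let $v$ be a solution in $\A=\{\rho/16<|x|<32r\}$. Put
$c=\bar v(\rho)$ and $\vare=\|\nabla v\|_{L^3(\A)}$. Suppose that
\[
\rho|c|\ge64,\qquad\vare\le\delta_0|c|,\qquad
\osc_{t/16<|x|<32t}v\le\frac{|c|}{16}\quad\mbox{for }\rho\le t\le r .
\]
Then $|\bar v(r)-\bar v(\rho)|\le C\vare$ and
$|\bar p(r)-\bar p(\rho)|\le C|c|\vare$.
\end{proposition}

\noindent{\bf Proof } After a rotation and a scaling, $c=e$ and $\rho\ge64$. It
suffices to argue under the additional assumption $|\bar v(t)-e|\le\frac1{16}$ on
$[\rho,r]$. Indeed, if $C\delta_0<\frac1{16}$, this assumption then persists by
continuity as $r$ increases from $\rho$. Thus \eqref{near} holds in $\A$.

Let $\A_j=\{2^{-j}\rho<|x|<2^{j+1}r\}$. By \eqref{reg} and \eqref{ids},
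\begin{equation}\label{basic}
\big\||\nabla v|+|\nabla\om|+|\nabla p|+|\nabla Q|\big\|_{L^3\cap L^\infty(\A_3)}
\le C\vare .
\end{equation}
We integrate $\frac12L|\om|^2+|\nabla\om|^2=\om\cdot(\om\cdot\nabla)v$ against a
cut-off function of $\A_2$ in $\A_3$. Its first and second derivatives can be
taken bounded in $L^3$, so that
\begin{equation}\label{pal}
\|\nabla\om\|_{L^2(\A_2)}\le C\vare .
\end{equation}
Fix $\chi\in C_0^\infty(\A_1)$ with $0\le\chi\le1$, $\chi=1$ on $\A_0$ and
$|\nabla^k\chi|\le C_k|x|^{-k}$.
\medskip

{\em Step 1: a norm that sums over scales. } Let
$D_k=\{2^k\le|x|<2^{k+1}\}$ and
\[
[f]_k=2^k\Big(\frac1{|D_k|}\int_{D_k}|f|^{5/3}dx\Big)^{3/5},\qquad
\|f\|_*=\sum_{k\in\mathbb Z}[f]_k .
\]
For $a\ge\frac53$, H\"older's inequality gives
\begin{equation}\label{hol}
[f]_k\le C2^{k(1-3/a)}\|f\|_a,\qquad
[f]_k\le C2^{k(1-2/a)}\|f\|_{L^\infty L^a}.
\end{equation}
In particular $\|\chi J\|_*\le C\vare$ by \eqref{pal}, since only $k\ge0$
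contribute. Also $\|\nabla\chi\|_*\le C$. Since
$t\frac d{dt}\bar f(t)=\overline{x\cdot\nabla f}(t)$, we have
\begin{equation}\label{mean}
|\bar f(r)-\bar f(\rho)|\le C\int_{\A_0}\frac{|\nabla f|}{|x|^2}\,dx
\le C\|\chi\nabla f\|_* .
\end{equation}

Let $S=\partial_i\partial_j\Delta^{-1}$ and $If=|x|^{-2}*f$. We claim that
\begin{equation}\label{herz}
\|Sf\|_*\le C\|f\|_*,\qquad\|I(gf)\|_*\le C\|g\|_3\|f\|_* .
\end{equation}
It is enough to show, for $f$ supported in $D_m$ and $\|g\|_3=1$, that
\[
[Sf]_k+[I(gf)]_k\le C2^{-|k-m|}[f]_m .
\]
For $|k-m|\le1$ this is the boundedness of $S$ on $L^{5/3}$ and of
$I:L^{15/14}\to L^{5/3}$. For other $k$ it follows from the size of the kernels,
together with $\|f\|_1\le C4^m[f]_m$ and $\|gf\|_1\le C2^m[f]_m$.
\medskip

{\em Step 2: the streamwise vorticity. } We show that
\begin{equation}\label{lstar}
\|\chi\lambda\|_*\le C\vare .
\end{equation}
With $T$ taken on $\A_1$, \eqref{lam} gives $\chi\lambda=Tf+Tg$, where
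\[
f=-\chi U\cdot\nabla Q+\lambda\,v\cdot\nabla\chi,\qquad
g=\chi E-\lambda\Delta\chi-2\nabla\chi\cdot\nabla\lambda .
\]
By \eqref{basic} and \eqref{pal}, $\|g\|_{6/5}+\|g\|_\infty\le C\vare$. Hence
$\|Tg\|_{L^\infty L^{5/3}}\le C\|g\|_{5/4}\le C\vare$. By \eqref{hol},
$\|Tg\|_*\le C\vare\sum_{k\ge0}2^{-k/5}\le C\vare$.

The divergence and curl of $\chi\nabla p$ are bounded by
$\chi|\Delta p|+|\nabla\chi||\nabla p|$. Therefore
$\|\nabla(\chi\nabla p)\|_{3/2}\le C\vare$. Also $\|\nabla^2\chi\|_{3/2}\le C$.
The H\"older and Sobolev inequalities in Lorentz spaces \cite{one} give, for
$\psi\in C_0^\infty(\R^2)$,
\[
\|\phi\psi\|_{L^{2,1}(\R^2)}\le C\|\phi\|_{L^3(\R^2)}\|\psi\|_{L^{6,3/2}(\R^2)}
\le C\|\phi\|_{L^3(\R^2)}\|\nabla\psi\|_{L^{3/2}(\R^2)} .
\]
We apply this on each plane with $(\phi,\psi)=(\nabla Q,\chi\nabla p)$ and
$(\phi,\psi)=(\lambda,\nabla\chi)$, where $\phi$ is restricted to $\A_1$.
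Integrating in $x_1$, we get
\begin{equation}\label{lor}
\int_\R\|f(z,\cdot)\|_{L^{2,1}(\R^2)}\,dz\le C\vare .
\end{equation}

Let $f_z^*$ be the decreasing rearrangement of $f(z,\cdot)$, and put
$\alpha_j(z)=2^jf_z^*(4^j)$. Then
$\sum_j\alpha_j(z)\le C\|f(z,\cdot)\|_{L^{2,1}}$. For each $k$ we split
$f=f^k+f_k$, where $f^k$ is the restriction of $f$ to the set
$\{|f(z,x')|>f_z^*(4^k)\}$. On the plane $\{x_1=z\}$,
\[
\|f^k\|_{L^{5/3}(\R^2)}\le C\sum_{j<k}2^{j/5}\alpha_j(z),\qquad
\|f_k\|_{L^{5/2}(\R^2)}\le C\sum_{j\ge k}2^{-j/5}\alpha_j(z).
\]
By \eqref{hol} and \eqref{g1},
\begin{align*}
[Tf]_k&\le C2^{-k/5}\|f^k\|_{L^1L^{5/3}}+C2^{k/5}\|f_k\|_{L^1L^{5/2}}\\
&\le C\sum_j2^{-|k-j|/5}\int_\R\alpha_j(z)\,dz .
\end{align*}
Summing over $k$ and using \eqref{lor}, we obtain \eqref{lstar}.
\medskip

{\em Step 3: the direction and the pressure. } A compactly supported field $w$
equals $\Delta^{-1}(\nabla\dv w-\curl\curl w)$. For $w=\chi\partial_jn$, the
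divergence and the curl differ from $\partial_j(\chi\dv n)$ and
$\partial_j(\chi\curl n)$ by at most $C|\nabla v||\nabla\chi|$. Hence
\eqref{herz}, \eqref{dirn} and \eqref{lstar} give
\[
\|\chi\nabla n\|_*\le C\|\chi\nabla p\|_*+C\vare .
\]
For $w=\chi\nabla p$ the same formula and \eqref{dirn} give
\[
|\chi\nabla p|\le CI\big(|\nabla v||\chi\nabla n|+|\nabla p||\nabla\chi|\big),
\]
so that $\|\chi\nabla p\|_*\le C\vare\|\chi\nabla n\|_*+C\vare$. Both norms are
finite, and so for small $\delta_0$ both are at most $C\vare$. By \eqref{mean},
\begin{equation}\label{np}
|\bar n(r)-\bar n(\rho)|+|\bar p(r)-\bar p(\rho)|\le C\vare .
\end{equation}

{\em Step 4: the speed. } Choose $h\in(2r,3r)$ such that the integral of
$|\nabla Q|^3$ over the disc $\{x_1=-h,\ |x'|\le h\}$ is at most $C\vare^3/r$. By
Morrey's inequality in the plane, $|Q-c_0|\le C\vare$ on this disc for a constant
$c_0$.

Let $\rho\le-y_1\le2r$ and $|y'|\le-y_1$. The cone of Lemma \ref{cone} with
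vertex $y$ and base in this disc lies in $\A_2$. On it $|\nabla Q|\le C\vare$,
and $\|T(|\om|^2)\|_\infty\le C\vare^2$ by \eqref{g2}. Hence
$|Q(y)-c_0|\le C\vare$. Such points $y$ fill a fixed proportion of each of the
shells $\{\rho<|x|<2\rho\}$ and $\{r<|x|<2r\}$. By \eqref{basic} and Poincar\'e's
inequality, $|\bar Q(r)-\bar Q(\rho)|\le C\vare$.

With \eqref{np}, this shows that the means of $|v|^2=2(Q-p)$ and of $n$ over the
two shells differ by at most $C\vare$. Both functions have mean oscillation at
most $C\vare$ on each shell, and under \eqref{near} $v$ is a Lipschitz function
of $(|v|^2,n)$. Therefore $|\bar v(r)-\bar v(\rho)|\le C\vare$. $\square$
\bigskip

\noindent{\bf Proof of Theorem \ref{t1} } Shrinking the ball slightly, we may
assume that $v$ is smooth on its closure. Let $m$ be the least constant such that
\begin{equation}\label{best}
\osc_Bv\le m\|\nabla v\|_{L^3(2B)}
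\end{equation}
for all balls $B$ whose double $2B$ lies in $B_{2r}$. It is finite, by
\eqref{reg} rescaled to balls of radius at most $1/\|v\|_\infty$. We have to
bound $m$ by an absolute constant, and we may assume
$m\ge\max\{16,16/\delta_0\}$.

Choose an admissible ball $B$, of radius $s$, with
\begin{equation}\label{ext}
\osc_Bv>\frac{m\vare}2,\qquad\vare=\|\nabla v\|_{L^3(2B)}>0 .
\end{equation}
Fix a point of $B$ and take it as the origin. For $k\ge0$ put $t_k=2^{-k}s/64$
and $c_k=\bar v(t_k)$. By Poincar\'e's inequality $|c_{k+1}-c_k|\le C\vare$, and
$c_0$ is within $C\vare$ of the mean of $v$ over $2B$. Let $K$ be the first index
with $t_K(|c_K|+\vare)\le128$. Applying \eqref{reg} to $t_Kv(t_Kx)$, we get
$|v(0)-c_K|\le C\vare$.

We call $k$ {\em bad} if the oscillation of $v$ on $\{t_k/32<|x|<32t_k\}$ exceeds
$m\vare/256$. Covering this shell by a bounded number of balls and using
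\eqref{best}, we see that for bad $k$
\[
\frac{m\vare}{256}\le Cm\|\nabla v\|_{L^3(t_k/64<|x|<64t_k)} .
\]
The factor $m$ cancels. The shells on the right lie in $2B$ and have bounded
overlap. Hence the number of bad indices is at most an absolute constant.

Suppose that $i\le j<K$, and that $|c_k|>m\vare/16$ for all $k\in[i,j]$. If none
of these indices is bad, then Proposition \ref{drift} applies with $\rho=t_j$ and
$r=t_i$. Indeed, $\vare\le\delta_0|c_j|$, the oscillations are at most
$|c_j|/16$, and $2t_j|c_j|\ge t_j(|c_j|+\vare)>128$. Thus $|c_i-c_j|\le C\vare$.
Cutting $[i,j]$ at the bad indices, we see that this remains true, with a larger
absolute constant, when bad indices are present.

If some $k<K$ satisfies $|c_k|\le m\vare/16$, we use this estimate before the
first such index and after the last one. The values of $c_k$ at these two indices
differ by at most $m\vare/8$. In every case
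\[
|v(0)-c_0|\le\frac{m\vare}8+C\vare .
\]
The origin was an arbitrary point of $B$, so $\osc_Bv\le m\vare/4+C\vare$.
Comparing with \eqref{ext}, we conclude that $m\le4C$. $\square$
\bigskip

\noindent{\bf Proof of Theorem \ref{t2} }

{\em Step 1: existence of the limit. } By Theorem \ref{t1} and \eqref{cub}, the
oscillation of $v$ on $\{t/16<|x|<32t\}$ tends to zero as $t\to\infty$. If
$\bar v(t)\to0$, then $v\to0$ uniformly and we are done. Otherwise
$|\bar v(\rho_i)|$ is bounded away from zero along a sequence $\rho_i\to\infty$.
For large $i$, Proposition \ref{drift} applies with $\rho=\rho_i$ and every
$r\ge\rho_i$, and gives
\[
\sup_{r\ge\rho_i}|\bar v(r)-\bar v(\rho_i)|
\le C\|\nabla v\|_{L^3(|x|>\rho_i/16)}\to0 .
\]
Hence $v$ converges uniformly to some $v_\infty\ne0$. The proposition also gives
\begin{equation}\label{pbd}
\bar p(r)=O(1)\qquad\mbox{as }r\to\infty .
\end{equation}
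From now on we normalize $v_\infty=e$, and constants may depend on the solution.
\medskip

{\em Step 2: the vorticity decays rapidly upstream. } Let $\Pi_R=\{x_1<-R\}$. We
claim that
\begin{equation}\label{fast}
\|\om\|_{L^6(\Pi_R)}=O(R^{-\beta})\qquad\mbox{for every }\beta>0 .
\end{equation}
Let $R$ be large. Then \eqref{near} holds on $\Pi_R$, and by \eqref{reg} all
derivatives of $v$ lie in $L^3\cap L^\infty(\Pi_R)$. Put
\[
\vare=\|\nabla v\|_{L^3(\Pi_R)}\le1,\qquad
N=N(R)=\|\om\|_{L^6(\Pi_R)}+\|\lambda\|_{L^\infty L^3(\Pi_R)} .
\]
The function $N$ is finite and nonincreasing, and $\vare\to0$ as $R\to\infty$. We
write $\mathcal E$ for any quantity bounded by $C\exp(-\kappa R)$ with some
$\kappa>0$.

{\em (i) The head pressure. } We solve $LH=|\om|^2$ with zero boundary values on
bounded domains exhausting $\Pi_R$. By Lemma \ref{green} the solutions increase
to a solution $H\ge0$ on $\Pi_R$ with
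\begin{equation}\label{H}
\begin{gathered}
\|H\|_\infty\le C\vare N,\\
Z:=\|H\|_{L^\infty L^3}+\|H\|_6
\le C\min\big\{1,\ \|\om\|_{L^2L^6(\Pi_R)}^2\big\}.
\end{gathered}
\end{equation}
On $\Pi_{R+1}$ the function $H$ is Lipschitz, uniformly in $R$. Being in $L^6$,
it tends to zero at infinity there. The function $W=Q+H$ satisfies $LW=0$.

Given $x\in\Pi_{2R}$, we apply Lemma \ref{cone} to $W$ on cones with vertex
$x+\frac R2e$. Since $\nabla Q\in L^3$, there are heights $h_j\to\infty$ such
that the integral of $|\nabla Q|^3$ over the base is $o(1/h_j)$. By Morrey's
inequality the oscillation of $W$ on these bases tends to zero. Hence
$\osc_{B_1(x)}W\le\mathcal E$, and the interior gradient estimate gives
\begin{equation}\label{W}
\nabla Q=-\nabla H+\nabla W,\qquad|\nabla W|\le\mathcal E\quad\mbox{on }\Pi_{2R}.
\end{equation}

{\em (ii) An energy inequality. } Suppose that
$L\theta+\mathcal D\le\mathcal S+\dv\Psi$ on $\Pi_R$, where
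$\theta,\mathcal D,\mathcal S\ge0$, $\theta\in C^2$, and
$\|\theta\|_1+\|\Psi\|_1\le C$. For $z\le-2R$ we test with $\zeta_z$, cut off at
infinity and in the layer $\{-R-1<x_1<-R\}$. In this layer
$\zeta_z\le\mathcal E$, and the errors from the cut-off at infinity vanish in the
limit. By \eqref{wt},
\begin{equation}\label{en}
\|\theta\|_{L^\infty L^1(\Pi_{2R})}+\int_{\Pi_{2R}}\mathcal D
\le C\int_{\Pi_R}\mathcal S+C\|\Psi\|_{L^2L^1(\Pi_R)}+\mathcal E .
\end{equation}
We apply this to $L|\om|^4+4|\om|^2|\nabla\om|^2\le4|\nabla v||\om|^4$. Together
with \eqref{reg}, it gives
\begin{equation}\label{vor}
\big\||\om||\nabla\om|\big\|_{L^2(\Pi_{2R})}\le C\vare^{1/2}N^2+\mathcal E,\qquad
\|\om\|_{L^\infty(\Pi_{2R})}\le CN .
\end{equation}

{\em (iii) The vector $\ell$. } Let $\sigma(x_1)$ be a cut-off function of
$\Pi_{4R}$ in $\Pi_{2R}$ with $|\sigma'|\le C/R$. Since
$\ell=J+\nabla W-\nabla H$, an integration by parts gives
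\begin{align*}
\int\sigma|\ell|^6
&=\int\sigma|\ell|^4\ell\cdot(J+\nabla W)+\int H\dv(\sigma|\ell|^4\ell)\\
&\le C\int_{\Pi_{2R}}\Big((|\om|+H)|\om|^4|\nabla\om|+H|\nabla v||\om|^5
+\frac{H|\om|^5}R\Big)+\mathcal E .
\end{align*}
By \eqref{vor}, on $\Pi_{2R}$ we have
$\int|\om|^4|\nabla\om|\le C\vare^{1/2}N^5+\mathcal E$ and
$\int|\nabla v||\om|^5\le C\vare N^5$. Using \eqref{H}, we obtain
\begin{equation}\label{lamb}
\|\ell\|_{L^6(\Pi_{4R})}^6\le C\vare^{1/2}N^6+CR^{-1}ZN^5+\mathcal E .
\end{equation}

{\em (iv) The pressure. } On $\Pi_R$ the matrix $\nabla v$ is the sum of a
singular integral of $\om1_{\Pi_R}$ and a harmonic function with $L^3$ norm at
most $C\vare$. The latter is bounded by $C\vare/R$ on $\Pi_{3R/2}$. Hence
\[
X:=\|\nabla v\|_{L^6(\Pi_{3R/2})}\le C(N+R^{-1/2}).
\]
Let $\nabla p_0=-\nabla\Delta^{-1}(1_{\Pi_{3R/2}}\partial_iv_j\partial_jv_i)$.
Then $\|\nabla p_0\|_3+\|\nabla^2p_0\|_{3/2}\le C\vare^2$ and
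$\|\nabla^2p_0\|_3\le CX^2$. For $g\in L^3(\R^2)$ one has
$\|g\|_\infty^2\le C\|\nabla g\|_{3/2}\|\nabla g\|_3$. Integrating in $x_1$, we
find $\|\nabla p_0\|_{L^2L^\infty}\le C\vare X$.

The field $\nabla p-\nabla p_0$ is harmonic on $\Pi_{3R/2}$, and its $L^3$ norm
there is at most $C\vare$ by \eqref{ids} and \eqref{reg}. So it is bounded by
$C\vare/|x_1|$ on $\Pi_{2R}$. Therefore
\begin{equation}\label{F}
F:=\|HU\|_{L^2L^3(\Pi_{2R})}\le CZ\|\nabla p\|_{L^2L^\infty(\Pi_{2R})}
\le C\vare Z(N+R^{-1/2}).
\end{equation}

{\em (v) The streamwise vorticity. } By \eqref{lam} and \eqref{W},
\[
L\lambda=\dv(HU)+E',\qquad E'=E-H\dv U-U\cdot\nabla W .
\]
By \eqref{H}, \eqref{W}, \eqref{vor} and H\"older's inequality,
\begin{align*}
\int_{\Pi_{2R}}\lambda^2|E'|
&\le C\int_{\Pi_{2R}}|\om|^2|\nabla v|
\big(|\nabla\om|+|\nabla v||\om|+H|\nabla p|\big)+\mathcal E\\
&\le C\vare N^3+\mathcal E .
\end{align*}
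Moreover,
\[
L|\lambda|^3+3|\lambda||\nabla\lambda|^2
\le3|\lambda||HU|^2+3\lambda^2|E'|+\dv(3|\lambda|\lambda HU).
\]
We use \eqref{en} with $2R$ in place of $R$, and \eqref{lad} for
$|\lambda|^{3/2}$. This gives
\begin{equation}\label{lfin}
\|\lambda\|_{L^\infty L^3(\Pi_{4R})}^3+\|\lambda\|_{L^6(\Pi_{4R})}^3
\le C\big(NF^2+N^2F+\vare N^3\big)+\mathcal E .
\end{equation}

{\em (vi) Iteration. } By \eqref{dec}, $|\om|\le C(|\lambda|+|\ell|)$. We combine
\eqref{lamb}, \eqref{F} and \eqref{lfin} with Young's inequality, and recall that
$\vare\to0$ and $Z\le C$. For every $\delta>0$ and all sufficiently large $R$ we
obtain
\[
N(4R)\le\delta N(R)+C_\delta ZR^{-1/2}+\mathcal E .
\]
If $ZR^{-1/2}=O(R^{-\beta})$, the choice $\delta=\frac124^{-\beta}$ shows that
$N=O(R^{-\beta})$. Since $Z\le C$, this holds with $\beta=\frac12$. If
$N=O(R^{-\beta})$ with $\beta\ge\frac12$, then \eqref{H} and H\"older's
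inequality in $x_1$ give
\[
Z\le C\sum_{j\ge0}(2^jR)^{2/3}N(2^jR)^2\le CR^{2/3-2\beta}.
\]
Thus $\beta$ can be replaced by $2\beta-\frac16\ge\beta+\frac13$. Repeating this
proves \eqref{fast}.
\medskip

{\em Step 3: rescaling. } We modify $v$ and $p$ in a bounded set so that they are
smooth on $\R^3$. Then
\[
-\Delta v+\dv(v\otimes v)+\nabla p=f,\qquad\dv v=g,
\]
with $f,g\in C_0^\infty(\R^3)$. If $v$ is a solution on $\R^3$, we leave it
unchanged, so that $f=g=0$, and we put $\gamma=0$. Otherwise we put $\gamma=1$.
Let $v_R$ be the mean of $v$ over $B_R$, and let
\[
b(R)=\Big(\frac1{|B_R|}\int_{B_R}|v-v_R|^2dx\Big)^{1/2}.
\]
By Step 1, $b(R)\to0$ and $v_R\to e$. Consider any sequences $R_j\to\infty$ and
$b_j\to0$ such that
\begin{equation}\label{adm}
b_j\ge\sup_{R\ge R_j}b(R),\qquad\inf_jR_jb_j>0 .
\end{equation}
Put $w=v-v_{R_j}$, $V_j(x)=w(R_jx)/b_j$ and $G_j=b_jV_j\otimes V_j$. Then
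\begin{equation}\label{weq}
-\Delta w+(v_{R_j}\cdot\nabla)w+\dv(w\otimes w)+\nabla p=f-gv_{R_j},\qquad
\dv w=g .
\end{equation}
Uniformly for $t\ge1$,
\begin{equation}\label{gr}
\int_{B_t}|V_j|^2\le Ct^3(1+\log t)^2,\qquad
\int_{B_t}|G_j|^2\le o(1)\,t^3(1+\log t)^2 .
\end{equation}
The first bound follows from \eqref{adm} by comparing means over dyadic balls.
For the second, note that $|G_j|=|w(R_jx)||V_j|$. For large $j$ the field $w$ is
as small as we please outside a fixed ball $B_\rho$, and this ball contributes at
most $C\rho^3/(R_j^3b_j^2)\to0$.

Taking the divergence of \eqref{weq}, we see that $p$ is the sum of three terms.
The first is the $BMO$ function $-\partial_i\partial_k\Delta^{-1}(w_iw_k)$. The
second comes from $f$ and $g$, and is bounded by $C(1+|x|)^{-2}$. The third is
harmonic, and it is affine because $\nabla p$ is bounded. Averaging \eqref{weq}
against cut-off functions of larger and larger balls shows that it is constant.

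By \eqref{gr} and the Calder\'on-Zygmund inequality, with the usual dyadic
estimate of the tails, there are therefore constants $\pi_j$ such that
\[
P_j(x):=\frac{p(R_jx)-\pi_j}{b_j}\to0\qquad\mbox{in }L^2_{loc}(\R^3).
\]
By \eqref{pbd} the numbers $\pi_j$ are bounded.

We multiply \eqref{weq} by $w\,\varphi(x/R_j)$, where
$\varphi\in C_0^\infty(\R^3)$, and integrate. The terms containing $f$ or $g$,
including the one with $(p-\pi_j)g$, are $O(\gamma)$. After division by
$R_j^2b_j^2$, the cubic term and the pressure term are bounded by
$\int(|G_j|+|P_j|)|V_j||\nabla\varphi|$, which tends to zero. Hence
\begin{equation}\label{ee}
\frac1{R_j^2b_j^2}\int|\nabla v|^2\varphi\Big(\frac x{R_j}\Big)dx
=\frac12\int|V_j|^2\partial_1\varphi\,dx+o(1)+\frac{O(\gamma)}{R_j^2b_j^2}.
\end{equation}

{\em Step 4: conclusion. } We claim that, as $R\to\infty$,
\begin{equation}\label{claim}
Rb(R)=O(1),\qquad\mbox{and}\qquad Rb(R)\to0\quad\mbox{if }\gamma=0 .
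\end{equation}
Suppose not. Then along some sequence $R_j\to\infty$ the numbers $R_jb(R_j)$ are
bounded away from zero, and $\gamma/(R_jb(R_j))\to0$. These properties are
preserved if we replace $R_j$ by a point where $b$ attains its maximum over
$[R_j,\infty)$. Then \eqref{adm} holds with $b_j=b(R_j)$, and
\begin{equation}\label{norm}
\int_{B_1}V_j\,dx=0,\qquad\int_{B_1}|V_j|^2dx=|B_1| .
\end{equation}

A subsequence of $V_j$ converges weakly in $L^2_{loc}$ to some $V$. The rescaled
right hand sides of \eqref{weq} have $L^1$ norm $O(R_j^{-2}b_j^{-1})$, which
tends to zero. Thus $\partial_1V=0$ and $\dv V=0$.

On $\Pi_1$ we have $\dv V_j=0$ for large $j$, and $\curl V_j\to0$ in $L^6$ by
\eqref{fast}. Hence $V_j\to V$ strongly in $L^2_{loc}(\Pi_1)$, and $\curl V=0$ on
$\Pi_1$. Since $V$ does not depend on $x_1$, it is curl free on all of $\R^3$,
and therefore harmonic. By \eqref{gr} it is constant, and by \eqref{norm} it is
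zero.

Now take $\varphi=\eta(x_1)\phi(x')$, with $\eta,\phi\ge0$ smooth and compactly
supported. We require $\phi=1$ for $|x'|\le1$, $\eta'\le0$ on $[-2,\infty)$, and
$\eta'\le-1$ on $[-1,1]$. Then $\partial_1\varphi\le0$ outside a compact subset
of $\Pi_1$, and on that subset $V_j\to0$ strongly. By \eqref{norm} the right hand
side of \eqref{ee} is at most $-\frac12|B_1|+o(1)$, while the left hand side is
nonnegative. This contradiction proves \eqref{claim}.

By \eqref{claim}, the choice $R_j=j$, $b_j=C/j$ satisfies \eqref{adm} for a
suitable $C$. We use \eqref{ee} with $\varphi\ge0$ equal to $1$ on $B_1$, and
obtain
\begin{equation}\label{last}
\int_{B_j}|\nabla v|^2dx\le C\int|V_j|^2|\partial_1\varphi|\,dx+o(1)+O(\gamma).
\end{equation}
The right hand side is bounded by \eqref{gr}. Letting $j\to\infty$, we see that
the Dirichlet integral is finite. $\square$
\bigskip

\noindent{\bf Proof of Theorem \ref{t3} } By Theorem \ref{t2} the limit
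$v_\infty$ exists. If $v_\infty=0$, we let $r\to\infty$ in \eqref{sob} and obtain
$\|v\|_\infty\le C\|\nabla v\|_3$. If $v_\infty\ne0$, the preceding proof applies
with $\gamma=0$. By \eqref{claim} we have $b(R)=o(1/R)$, so the fields $V_j$ in
\eqref{last} tend to zero in $L^2_{loc}$. Hence $\int_{\R^3}|\nabla v|^2dx=0$,
and $v$ is constant. $\square$
\bigskip

\noindent{\em Remark after the proof of Theorem \ref{t3}: } The argument needs a
mean stream that is large compared with the $L^3$ norm of $\nabla v$ near
infinity. Proposition \ref{drift} shows that if such a stream is present at one
large scale, then it is present at all larger scales. When $v_\infty=0$ there is
no such stream and no time-like direction. This is why the method does not reach
that case.

\end{document}
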